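\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\oM}{\overline{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cb}{\mathcal{B}}
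\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{K-theory of compactifications of algebraic groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the wonderful compactification of an adjoint semisimple group over an arbitrary field. We prove that the $K$-motive of $X$ is that of an explicit separable algebra, a product of Tits algebras indexed by the Galois orbits on $W\times W$. This determines all the groups $K_n(X)$, integrally. For reductive groups of inner type we obtain such a decomposition for every projective regular compactification, with a closed formula for the multiplicities.
\end{abstract}

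\section*{Introduction}

Let $k$ be a field with separable closure $k_s$ and absolute Galois group $\Gamma$. Let $G$ be a connected reductive group over $k$, with Weyl group $W$, simple roots $\Delta=\{\alpha_i\}$ and fundamental weights $\omega_i$. Let $D$ be the quotient of the weight lattice by the root lattice. The group $\Gamma$ acts on these data through the Dynkin diagram. Each $\chi\in D$ has a Tits algebra $A_\chi$, which is central simple over any extension of $k$ whose Galois group fixes $\chi$ (\cite{Ti}).

Over $\bc$, Uma (\cite{U1}) described the equivariant Grothendieck ring of a regular compactification $X$ of $G$. For the wonderful compactification she went on to study the ordinary ring $K_0(X)$, which is additively a sum of $|W|$ copies of $K_0(G/B)$. In her concluding remarks she proposes to extend the results to algebraically closed fields of any characteristic and to higher $K$-theory. The later papers \cite{U2,BC,U3} treat the Grothendieck rings of further varieties, again for split groups.

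In this article we compute $K_n(X)$ for all $n$, over every field, for groups which need not be split. For $u\in W$ put
$$\rho_u:=\sum_{u^{-1}\alpha_i<0}\omega_i\in D,\qquad \delta_u:=\rho_u-\rho_{u^{-1}}\in D .$$

\begin{mainthm}\label{A}
Let $G$ be any adjoint semisimple group over $k$, and let $X$ be its wonderful compactification. Then for all $n\geq 0$
$$K_n(X)\simeq\bigoplus_{(u,v)\in (W\times W)/\Gamma}K_n(A_{\delta_u+\delta_v}),$$
where each Tits algebra is taken over the field of definition of $(u,v)$. These isomorphisms are induced by an isomorphism of $K$-motives.
\end{mainthm}

For the second theorem let $z:D\to\bc^*$ be a character, and let
$$K_z:=\{\alpha_i\in\Delta: z(\omega_i)\neq1\}.$$
Let $w_z$ be a Coxeter element of the parabolic subgroup $W_{K_z}$. Denote by $c(z)$ and $a(z)$ the orders of its centralizers in $W$ and in $W_{K_z}$. A regular compactification is given by a fan $\cf_+$ subdividing the positive Weyl chamber. Let $f(z)$ be the number of maximal cones into which $\cf_+$ divides the face of the chamber orthogonal to $K_z$. Finally, let $L$ be the Levi subgroup of $G_{k_s}$ of type $K_z$. Let $e(z)$ be the order of the scheme-theoretic preimage of the central torus of $L$ in the simply connected cover of $[L,L]$.

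\begin{mainthm}\label{B}
Let $G$ be an inner form of a split reductive group, and let $X$ be any projective regular compactification of $G$. Then the $K$-motive of $X$ is that of $\prod_{\chi\in D}A_\chi^{m_\chi}$, so that $K_n(X)\simeq\bigoplus_\chi K_n(A_\chi)^{m_\chi}$, where
$$m_\chi=\frac1{|D|}\sum_{z}\frac{f(z)\,e(z)}{a(z)}\,c(z)^2\,z(\chi)^{-1}.$$
For the wonderful compactification the fraction $f(z)e(z)/a(z)$ equals $1$.
\end{mainthm}

Our model is the theorem of Panin (\cite{Pa}), which extends computations of Quillen and Swan. For the variety $\cb$ of Borel subgroups it gives $K_n(\cb)\simeq\bigoplus_{u\in W/\Gamma}K_n(A_{\rho_u})$; see \cite{AS} for a recent lift to derived categories. Merkurjev and Panin (\cite{MP}) showed that the $K$-motive of a smooth projective compactification of a torus is a direct summand of a separable algebra. The Chow motives of compactifications of $SL_1(A)$, for $A$ of prime degree, were decomposed by Karpenko and Merkurjev (\cite{KM}). The split case might suggest that $X$ is always a sum of $|W|$ copies of $\cb$. This holds for torsors under a split adjoint group (Cor.~\ref{bitorsor}), but fails already for $PGL_1(A)$ with $A$ a quaternion division algebra.

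Panin's proof starts from an explicit basis of the equivariant Grothendieck group over the representation ring. We have no such basis for $X$, and argue as follows. After the preliminaries of \S1, we show in \S2 that the motive of $X$ is cut out by an idempotent matrix whose entries are dimensions of virtual representations. We deform this matrix by scaling the fundamental characters to zero. This reduces the problem, one prime at a time, to a graded Galois lattice (Theorem~\ref{general}). We compute that lattice from the filtration by orbits, whose graded pieces are those of Uma's decomposition \cite[Theorem 2.10]{U1}. Theorem~\ref{B} follows. In \S3 we identify the lattice for outer forms, prove Theorem~\ref{A}, and describe the ring $K_0(X)$ for groups of inner type.

\section{Preliminaries}

\subsection{Regular group compactifications}\label{reg}

By a regular compactification we mean a smooth toroidal one; see \cite[Chapter 6]{BK} for the following facts in arbitrary characteristic. Suppose that $G$ is split, with maximal torus $T$. Let $\tG\to G$ be the central isogeny from the product of the central torus and the simply connected cover of $[G,G]$. Let $Z$ be the centre of the second factor, so that $X^*(Z)=D$.

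The $G\times G$-orbits $O_\tau$ in $X$ correspond to the cones $\tau\in\cf_+$. Let $K=K(\tau)$ be the set of simple roots vanishing on $\tau$, and let $\tL_K\subseteq\tG$ be the corresponding Levi subgroup. Let $\tT_\tau\subseteq\tG$ be the preimage of the subtorus of $T$ spanned by $\tau$. The stabilizer in $\tG\times\tG$ of the base point of $O_\tau$ is the semidirect product of a split unipotent group and
\begin{equation}\label{stab}
H_\tau=\{(l,lc): l\in\tL_K,\ c\in\tT_\tau\}\simeq\tL_K\times\tT_\tau .
\end{equation}
The normal space to $O_\tau$ is a sum of characters of infinite order. We call $\tau$ {\it full} if it has the same dimension as the face of the chamber orthogonal to $K$. This means that $X^*(\tL_K)\to X^*(\tT_\tau)$ is injective, and we then denote its finite cokernel by $F_\tau$. For the wonderful compactification all cones are full, there is one for each $K\subseteq\Delta$, and $F_\tau$ is the fundamental group of the root system spanned by $K$.

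Any reductive group is the twist of a quasi-split group $G_0$ by a torsor under the adjoint group of $G_0$, acting by conjugation. The varieties in Theorems \ref{A} and \ref{B} are the corresponding twists of compactifications of $G_0$.

\subsection{Preliminaries on K-theory}\label{motives}

We use the category of $K$-motives of \cite{Pa,MP}. Its objects are pairs $(V,A)$, with $V$ a smooth projective $k$-variety and $A$ a separable $k$-algebra. The morphisms $(V,A)\to(V',A')$ form the group $K_0(V\times V',A^{op}\otimes A')$. We adjoin images of idempotents, and write $V$ for $(V,k)$ and $A$ for $(\mathrm{Spec}\,k,A)$. Each $K_n$ is an additive functor on this category. So is the {\it realization} $U\mapsto K_0(U_{k_s})$.

Call a motive {\it separable} if it is a direct summand of a separable algebra. The group $K_0$ of a central simple algebra $A$ embeds in that of its split form, as $\ind(A)\bz\subseteq\bz$. Hence morphisms between separable motives form lattices, and {\it the realization is faithful on separable motives}.

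Let $\bH$ be the product of a split torus and a quasi-split simply connected semisimple group, with a Borel pair $\bT\subseteq\bB$ defined over $k$. Let $\bZ$ be a central subgroup scheme of the semisimple factor, let $C=X^*(\bZ)$, and fix an $\bH/\bZ$-torsor $E$. If $\chi\in C$ is defined over a finite separable extension $l$ of $k$, then the Tits algebra $A_\chi$ over $l$ represents the image of $E$ under
$$H^1(l,\bH/\bZ)\to H^2(l,\bZ)\stackrel{\chi}{\to}H^2(l,\mathbb{G}_m).$$
Let $Y$ be a smooth projective $\bH/\bZ$-variety, with twist $Y_E$. An $\bH$-equivariant sheaf on $Y_l$ has {\it degree} $\chi$ if $\bZ$ acts on it through $\chi$. Twisting turns it into a sheaf of modules over a Tits algebra on $(Y_E)_l$ (\cite{Pa}). We choose between $A_\chi$ and its opposite so that a class of degree $\chi$ gives a morphism $A_\chi\to Y_E$, and a class of degree $-\chi$ gives a morphism $Y_E\to A_\chi$.

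A {\it graded set} is a finite $\Gamma$-set $S$ with an equivariant map $d:S\to C$. Write $k(s)$ for the field of definition of $s$. Put $A_S:=\prod_{s\in S/\Gamma}A_{d(s)}$, with $A_{d(s)}$ taken over $k(s)$. The realization of $A_S$ is $\bz[S]$. The morphisms $A_S\to A_{S'}$ are the $\Gamma$-invariant integer matrices $(n_{s',s})$ such that
\begin{equation}\label{div}
\ind\big(A_{d(s)-d(s')}\mbox{ over }k(s,s')\big)\ \mbox{ divides }\ n_{s',s}.
\end{equation}
In particular every graded $\Gamma$-homomorphism $\bz[S]\to\bz[S']$ is a morphism.

Two separable motives are {\it locally isomorphic} if, for every prime $p$, they become isomorphic when the groups of morphisms are tensored with $\bz_p$. For the case $\Gamma'=1$ of the next lemma compare \cite{TV}.

\begin{lemma}\label{genus}
Suppose that $\Gamma$ acts on the graded set $S$ through a group $\Gamma'$ isomorphic to a subgroup of $\mathfrak{S}_3$, and that $S$ contains a free $\Gamma'$-orbit on which $d$ is constant. Then every separable motive $U$ locally isomorphic to $A_S$ is isomorphic to $A_S$.
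\end{lemma}

\begin{proof}
Let $\Omega=\End(A_S)$. Then $\Hom(A_S,U)$ is a locally free $\Omega$-module of rank one. It suffices to show that it is free: a generator is an isomorphism at every prime, and hence an isomorphism.

The algebra $\Omega_\bq=\End_{\Gamma'}(\bq[S])$ is a product of matrix algebras over fields. So the locally free modules of rank one are classified by the class group of $\Omega$. This is the group of finite id\`eles of the centre of $\Omega_\bq$, modulo principal id\`eles and reduced norms of units of the orders $\Omega\otimes\bz_p$ (\cite[\S\S49, 51]{CR}).

Let $\pi\in\Omega$ be the projection onto the given orbit. It is nonzero in every simple factor of $\Omega_\bq$, and $\pi\Omega\pi\simeq\bz[\Gamma']$ by (\ref{div}). A local unit $x$ of $\pi\Omega\pi$ gives a local unit $x+1-\pi$ of $\Omega$ with the same reduced norm. Thus the class group of $\Omega$ is a quotient of that of $\bz[\Gamma']$. The latter is trivial for all subgroups of $\mathfrak S_3$ (\cite[\S50]{CR}).
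\end{proof}

We shall recognize lattices by their Brauer quotients. Let $N$ be a module over a finite group $\Gamma'$, and let $P\subseteq\Gamma'$ be a $p$-subgroup. Then $N(P)$ is the quotient of $N^P$ by $pN^P$ and by the transfers from proper subgroups of $P$. If $N$ has a $\bz$-basis permuted by $P$, then the fixed basis elements form an $\bF_p$-basis of $N(P)$. Let $\sigma\in\Gamma'$ normalize $P$ and have order prime to $p$. We write $\tr(\sigma\,|\,\cdot\,)$ for Brauer characters. By a theorem of Conlon (see \cite[\S5.5]{Be} and \cite{Bro}), a direct summand $N$ of a permutation lattice of finite rank is determined over $\bz_p$ by the numbers $\tr(\sigma\,|\,N(P))$, for all such pairs $(P,\sigma)$.

\subsection{The Steinberg basis and descents}\label{stein}

Let $W^K$ be the set of minimal length representatives of $W/W_K$. By \cite[Theorem 2.2]{St1}, the ring $R(\tL_K)$ is free over $R(\tG)$. It has the basis $f_u^K$, $u\in W^K$, where $f_u^K$ is the sum over the $W_K$-orbit of the weight $u^{-1}\big(\sum_{u^{-1}\alpha_i<0}\omega_i\big)$. This element has degree $\rho_u$, and the construction commutes with diagram automorphisms.

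\begin{lemma}\label{descent}
Let $z$ be a character of $D$. Then:
\begin{enumerate}
\item[(i)] $a(z)$ is the order of the fundamental group of the root system spanned by $K_z$;
\item[(ii)] $\sum_{u\in W}z(\delta_u)=c(z)$;
\item[(iii)] for $K\subseteq\Delta$ we have
$$\prod_{\alpha_i\in K}(1-z(\omega_i))\cdot\Big(\sum_{u\in W^K}z(\rho_u)\Big)^2=
\begin{cases}c(z)^2/a(z)&\mbox{if }K=K_z,\\ 0&\mbox{otherwise.}\end{cases}$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_i=z(\omega_i)$. Since $z_j=1$ outside $K_z$, the $z_i$ define a character of the fundamental group of each component of $K_z$, and this character is nontrivial on every fundamental weight. Outside type $A$ the highest short root is a fundamental weight. So each component has some type $A_{d-1}$, and along it the $z_i$ are $\zeta,\zeta^2,\ldots,\zeta^{d-1}$ for a primitive $d$th root of unity $\zeta$. Hence $a(z)$ is the product of these integers $d$. This proves (i), and also shows that $\prod_{\alpha_i\in K_z}(1-z_i)=a(z)$.

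Let $\theta_K=\Ind_{W_K}^W1$, and consider Solomon's characters (\cite{So})
$$\psi_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\theta_{\Delta\setminus I}.$$
Counting minimal representatives of double cosets shows that $\langle\psi_J,\theta_K\rangle$ is the number of $u\in W^K$ with left descent set $J$. Therefore $\langle\psi_J,\psi_{J'}\rangle$ is the number of $u\in W$ with left descent set $J$ and right descent set $J'$. We extend the pairing bilinearly and set
$$\varphi_z:=\sum_J\prod_{\alpha_i\in J}z_i\cdot\psi_J=\sum_K\prod_{\alpha_i\notin K}z_i\prod_{\alpha_i\in K}(1-z_i)\cdot\theta_K .$$
Only subsets $K$ of $K_z$ contribute, so $\varphi_z$ is induced from the analogous function on $W_{K_z}$.

For $\mathfrak S_d$, the function $\sum_Jq^{\sum_{\alpha_i\in J}i}\psi_J$ is the graded character of the coinvariant algebra (\cite[\S4]{Sta}). Its value on the cycle type $(\mu_j)$ is
$$\prod_{i=1}^d(1-q^i)\Big/\prod_j(1-q^{\mu_j}).$$
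At $q=\zeta$ this equals $d$ on $d$-cycles and $0$ elsewhere. By Frobenius reciprocity, $\langle\varphi_z,\xi\rangle=\xi(w_z)$ for every class function $\xi$ on $W$. In other words $\varphi_z$ is $c(z)$ times the characteristic function of the class of $w_z$. As $K_{z^{-1}}=K_z$, we get
$$\sum_{u\in W}z(\delta_u)=\langle\varphi_z,\varphi_{z^{-1}}\rangle=c(z),$$
which is (ii). Likewise
\begin{equation}\label{fixed}
\sum_{u\in W^K}z(\rho_u)=\langle\varphi_z,\theta_K\rangle=\theta_K(w_z).
\end{equation}

The product in (iii) vanishes unless $K\subseteq K_z$. The fixed space of $w_z$ has codimension $|K_z|$, so $\theta_K(w_z)=0$ if $K\subsetneq K_z$. For the same reason, a conjugate of $w_z$ lying in $W_{K_z}$ is a long cycle in each factor, and so is conjugate to $w_z$ in $W_{K_z}$. Hence $\theta_{K_z}(w_z)=c(z)/a(z)$, and (iii) follows.
\end{proof}

\section{K-theory of twisted regular embeddings}

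\subsection{Reduction to a graded lattice}

We keep the notation of \S\ref{motives}, and assume:
\begin{itemize}
\item[$(*)$] some strictly dominant cocharacter $\eta$ of $\bT$, defined over $k$, has finitely many fixed points on $Y$.
\end{itemize}
When $\bH$ is split, this just says that $Y^{\bT}$ is finite. The Bia\l ynicki-Birula cells of $\eta$ are $\bB$-stable affine spaces, on which $\bT$ acts linearly. They are permuted by $\Gamma$, and they form a filtration of $Y$ defined over $k$ (see \cite{Bs}).

Put $R=R(\bH_{k_s})$ and $M=K_0^{\bH}(Y_{k_s})$. Both are graded by $C$ and carry an action of $\Gamma$. The ring $R$ is a polynomial ring in the fundamental Weyl characters $x_i$ over the representation ring of the central torus. Define a ring homomorphism
$$\epsilon_t:R\to\bz[t],\qquad x_i\mapsto t\cdot\dim x_i ,$$
which sends the characters of the central torus to $1$. Then $\epsilon_1$ is the usual augmentation, whereas $\epsilon_0$ preserves the grading. Hence
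$$\oM:=M\otimes_{R,\epsilon_0}\bz$$
is a $C$-graded $\Gamma$-module. For a graded set $S$, let $R[S]$ be the free $R$-module on $S$, with its natural grading and $\Gamma$-action.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] There are a graded set $S$ and graded, $\Gamma$-equivariant, $R$-linear maps $a:R[S]\to M$ and $b:M\to R[S]$ with $ab=1$.
\item[(ii)] $M\otimes_{R,\epsilon_1}\bz=K_0(Y_{k_s})$, and the pairing $M\times M\to R$ given by the equivariant Euler characteristic of a product is perfect.
\item[(iii)] For a finite separable extension $l/k$, every homogeneous element of $M$ fixed by $\mathrm{Gal}(k_s/l)$ comes from $K_0^{\bH}(Y_l)$.
\item[(iv)] The motive $Y_E$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_0^{\bB}(Y_{k_s})$ is free over $R(\bT)$ on the structure sheaves of the closures of the cells. Multiplying these by the Steinberg basis of $R(\bT)$ gives a homogeneous $R$-basis $S$, permuted by $\Gamma$. Let $b$ be restriction from $\bH$ to $\bB$, and let $a$ be push-forward along $Y\times\bH/\bB\to Y$. This proves (i).

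By \cite[Prop.~4.1 and Theorem 4.2]{Me} we have $K_0^{\bT}(Y_{k_s})=R(\bT)\otimes_RM$, as well as the first assertion of (ii). The pairing on $K_0^{\bT}(Y_{k_s})$ is perfect, because the closures of the cells for $\eta$ and for $-\eta$ pair by a unitriangular matrix. Since $R(\bT)$ is faithfully flat over $R$, (ii) follows.

The classes $e^\lambda[\co_{\overline V}]$, with $V$ a cell, form a $\bz$-basis of $K_0^{\bB}(Y_{k_s})$ permuted by $\Gamma$. So an invariant class is a combination of orbit sums, and each orbit sum is a push-forward from a field of definition. Thus invariant classes come from $K_0^{\bB}(Y_l)$. Applying $a$, which commutes with extension of scalars, we get (iii).

Let $\cb=(\bH/\bB)_E$. Since $\chi(\co_\cb)=1$, the motive $Y_E$ is a direct summand of $Y_E\times\cb=(\bH\times^{\bB}Y)_E$. The cells filter this variety by fibrations over the components of $Y^\eta\times\cb$. The fibres are affine spaces, since a $\bB/\bZ$-torsor over a field reduces to $\bT/\bZ$. By the decomposition of relative cellular spaces (\cite{Ka}), the motive of $Y_E\times\cb$ is that of $Y^\eta\times\cb$. This is the motive of a separable algebra by Panin's theorem (\cite{Pa}).
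\end{proof}

\begin{theorem}\label{general}
Let $e=ba$, viewed as a matrix over $R$.
\begin{enumerate}
\item[(i)] The motive $Y_E$ is the image of the idempotent $\epsilon_1(e)\in\End(A_S)$.
\item[(ii)] Let $S'$ be a graded set such that $\oM\otimes\bz_p\simeq\bz_p[S']$, as graded $\Gamma$-modules, for every $p$. Then $Y_E$ is locally isomorphic to $A_{S'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The element $a(s)\in M$ has degree $d(s)$. By Lemma~\ref{basic}(ii), the $s$th coordinate of $b$ is the pairing with a unique $b_s\in M$, which has degree $-d(s)$. Both elements are fixed by the stabilizer of $s$, so they are defined over $k(s)$ by Lemma~\ref{basic}(iii). After twisting they give morphisms $A_S\to Y_E$ and $Y_E\to A_S$. The realizations of these are the specializations of $a$ and $b$ under $\epsilon_1$. Both motives are separable, so the realization is faithful on them. Hence the two composites are the identity of $Y_E$ and $\epsilon_1(e)$. This proves (i).

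Let $\Omega=\End(A_S)$. We claim that $\epsilon_t(e)\in\Omega[t]$. The entry $e_{s',s}$ has degree $d(s)-d(s')$ and is Galois invariant over $k(s,s')$. Since $\Gamma$ permutes the $x_i$, the same holds for the part of $e_{s',s}$ of polynomial degree $n$ in the $x_i$. By Lemma~\ref{basic}(iii) for a point, this part is a virtual representation over $k(s,s')$. Its twist is a virtual module over a Tits algebra, so its dimension satisfies (\ref{div}). This dimension is the coefficient of $t^n$ in $\epsilon_t(e_{s',s})$, which proves the claim.

Fix $p$. The quotient of $\Omega\otimes\bz_p$ by its radical is a product of matrix algebras over finite fields. An idempotent matrix over $\bF_q[t]$ has the same rank at $t=0$ and at $t=1$. So $\epsilon_0(e)$ and $\epsilon_1(e)$ are conjugate modulo the radical, and therefore conjugate in $\Omega\otimes\bz_p$. Now $\epsilon_0(e)$ is a graded idempotent of $\bz[S]$ with image $\oM$. As graded $\Gamma$-homomorphisms are morphisms of motives, its image is $A_{S'}$ over $\bz_p$.
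\end{proof}

\begin{cor}\label{inner}
Let $\bH$ be split and $Y^{\bT}$ finite. Then $Y_E\simeq\prod_{\chi\in C}A_\chi^{m_\chi}$ as $K$-motives, for every torsor $E$, where $m_\chi$ is the rank of $\oM_\chi$.
\end{cor}

\begin{proof}
The $\bT$-fixed points of the split varieties we have in mind are rational; we take this as part of the hypothesis that $Y^{\bT}$ is finite. Then $\Gamma$ acts trivially on $M$. So $\oM=\bz[S']$ for a homogeneous basis $S'$, and we apply Theorem~\ref{general} and Lemma~\ref{genus} with $\Gamma'=1$.
\end{proof}

The corollary applies, for instance, to the inner forms of a smooth projective spherical variety with rational $\bT$-fixed points.

\subsection{Determination of the lattice}

Let $Y$ be either a projective regular compactification of a split group $G$, or the wonderful compactification of a quasi-split adjoint group $G$. We take $\bH=\tG\times\tG$ and $\bZ=\mathrm{diag}(Z)$, so that $C=D$. The adjoint group embeds diagonally in $\bH/\bZ$. Thus the varieties of Theorems \ref{A} and \ref{B} have the form $Y_E$, and the $A_\chi$ are the usual Tits algebras of the twisted group.

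In the split case the $\bT$-fixed points are those of the closed orbits $G/B^-\times G/B$, so they are rational and finite in number. For the wonderful compactification, the tangent weights at these points have the form $(\beta,0)$, $(0,\beta)$ or $(\beta,\beta')$, with $\beta,\beta'$ roots. So $(*)$ holds with $\eta=(N\eta_0,\eta_0)$, where $\eta_0$ is the sum of the positive coroots and $N$ is large.

Let $\Gamma'$ be the image of $\Gamma$ in the automorphism group of the Dynkin diagram. Fix a prime $p$ and a pair $(P,\sigma)$ in $\Gamma'$ as in \S\ref{motives}, and let $H$ be the group generated by $P$ and $\sigma$. For an $H$-orbit $o\subseteq\Delta$ put $\omega_o=\sum_{\alpha_i\in o}\omega_i$. For a character $z$ of $D$, and a finite-dimensional $D^P$-graded $\bF_p$-space $V$ with a compatible action of $\sigma$, put
$$\tr_z(V):=\sum_{\chi\in D^H}z(\chi)\tr(\sigma\,|\,V_\chi).$$

\begin{prop}\label{trace}
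We have
$$\tr_z(\oM(P))=\sum_\tau|F_\tau^H|\prod_{o\subseteq K(\tau)}(1-z(\omega_o))\cdot\Big(\sum_{u\in(W^{K(\tau)})^H}z(\rho_u)\Big)^2,$$
where $\tau$ runs over the full cones stable under $H$, and $o$ over $H$-orbits.
\end{prop}

\begin{proof}
The ring $R(P)$ is a polynomial ring, over a Laurent polynomial ring over $\bF_p$, with one variable for each $P$-orbit of fundamental characters. We regard $\bF_p$ as an $R(P)$-module through $\epsilon_0$. For a finitely generated graded $R(P)$-module $N$ with a compatible action of $\sigma$, put
$$t(N):=\sum_i(-1)^i\tr_z\big(\Tor_i^{R(P)}(N,\bF_p)\big).$$
This is additive in short exact sequences. We have $R[S](P)=R(P)[S^P]$. Passing to the summand $M$, we see that $M(P)$ is projective and that $M(P)\otimes_{R(P)}\bF_p=\oM(P)$. So the left hand side of the formula is $t(M(P))$.

By (\ref{stab}), the equivariant Grothendieck group of $O_\tau$ is
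$$N_\tau=R(\tL_K)\otimes\bz[X^*(\tT_\tau)],\qquad K=K(\tau),$$
and the second factor has degree zero. The Euler class of the normal bundle is not a zero divisor in $N_\tau$. By the self-intersection formula, the localization sequences for the orbits are therefore short exact. Thus $M$ has a graded $\Gamma'$-stable filtration by $R$-submodules, with quotients $\bigoplus_{\dim\tau=j}N_\tau$. These quotients are permutation lattices. Extensions of permutation lattices split, so the sequences remain exact on Brauer quotients. Cones moved by $P$ disappear in the Brauer quotient, and cones moved by $\sigma$ contribute nothing to traces. Hence $t(M(P))$ is the sum of $t(N_\tau(P))$ over the $H$-stable cones.

Fix such a cone. We have $R(\tL_K)=\bz[X^*(\tL_K)][y_i:\alpha_i\in K]$, where $y_i$ is the Weyl character of $\tL_K$ of highest weight $\omega_i$. Denote elements of the second factor of $R(\tL_K\times\tL_K)$ by primes, and write $[\lambda]$ for the restriction of a weight $\lambda$ to $\tT_\tau$. Introduce variables $t_i$ of degree $\omega_i$, for $\alpha_i\in K$. Make $N':=N_\tau[t_i]$ an algebra over $R(\tL_K\times\tL_K)$ by the identity on the first factor and by
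$$(e^\lambda)'\mapsto e^\lambda\otimes[\lambda]\quad(\lambda\in X^*(\tL_K)),\qquad y_i'\mapsto y_i\otimes[\omega_i]+t_i .$$
By (\ref{stab}), we have $N'/(t_i)=N_\tau$ as $R$-modules. Using the $y_i'$ as variables in place of the $t_i$, we find
\begin{equation}\label{free}
N'=R(\tL_K\times\tL_K)\otimes_{\bz[X^*(\tL_K)]}\bz[X^*(\tT_\tau)],
\end{equation}
where $\lambda\in X^*(\tL_K)$ acts on the first factor by the degree zero element $e^{-\lambda}(e^\lambda)'$.

Suppose that $\tau$ is not full. Then we are in the split case, and $H=1$. The last factor in (\ref{free}) is a finitely generated torsion module over $\bz[X^*(\tL_K)]$. It has a finite free resolution with Euler characteristic zero. Therefore $t(N'(P))=0$, and the Koszul complex on the $t_i$ gives $t(N_\tau(P))=0$.

Suppose that $\tau$ is full. By (\ref{free}), representatives of $F_\tau$ form a basis of $N'$ over $R(\tL_K\times\tL_K)$. If $H\neq1$ we choose them equivariantly, as sums of fundamental weights which are minuscule for distinct components of $K$. By \S\ref{stein} it follows that
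$$N'\simeq R[W^K\times W^K\times F_\tau],\qquad d(u,v,x)=\rho_u+\rho_v,$$
compatibly with $H$. Consequently $t(N'(P))=|F_\tau^H|\big(\sum_{u\in(W^K)^H}z(\rho_u)\big)^2$.

Finally, $N'(P)$ is the polynomial ring over $N_\tau(P)$ on the products of the $t_i$ over the $P$-orbits in $K$. By the Koszul complex, $t(N_\tau(P))$ is $t(N'(P))$ times the alternating sum of $\tr_z$ on the exterior powers of the span of these variables. The variables belonging to one $H$-orbit $o$ are permuted cyclically by $\sigma$, and contribute the factor $1-z(\omega_o)$. This gives the formula.
\end{proof}

\noindent{\it Proof of Theorem \ref{B}:} By Cor.~\ref{inner} we only have to find the ranks $m_\chi$. Take $H=1$ in Prop.~\ref{trace}. By Lemma~\ref{descent}(iii), only the full cones with $K(\tau)=K_z$ contribute. There are $f(z)$ of them, and each has $|F_\tau|=e(z)$. Thus
$$\sum_\chi m_\chi z(\chi)=f(z)\,e(z)\,c(z)^2/a(z),$$
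and we apply Fourier inversion. For the wonderful compactification we have $f(z)=1$, and $e(z)=a(z)$ by Lemma~\ref{descent}(i).\hfill$\Box$

\begin{example}\rm
Let $A$ be a quaternion algebra. The group $SL_1(A)$ is compactified by the quadric $\mathrm{Nrd}(x)=y^2$ in $\bp(A\oplus k)$. For $z\neq1$ we have $c(z)=a(z)=2$ and $f(z)=e(z)=1$. So $K_n(X)\simeq K_n(k)^3\oplus K_n(A)$, in agreement with Swan's theorem on quadrics. For $PGL_1(A)$ we have $e(z)=2$ and obtain $K_n(k)^4$, as we must, since $X=\bp(A)$.
\end{example}

\section{K-theory of the wonderful compactification}

In this section $Y$ is the wonderful compactification of a quasi-split adjoint group. We make $W\times W$ a graded set by $d(u,v)=\delta_u+\delta_v$.

\begin{prop}\label{lattice}
For every prime $p$ we have $\oM\otimes\bz_p\simeq\bz_p[W\times W]$ as graded $\Gamma$-modules.
\end{prop}

\begin{proof}
Fix $(P,\sigma)$ and $H$ as above, and let $\Lambda$ be the weight lattice. The group $W^H$ is the Weyl group of a {\it folded} root system with weight lattice $\Lambda^H$ (see \cite[1.32]{St2}). Its fundamental weights are the $\omega_o$, and its simple reflections are the longest elements of the groups $W_o$. The simple root $\beta_o$ is the sum of the roots in $o$, or twice this sum if $o$ contains adjacent nodes. The left and right descent sets of $u\in W^H$ are the unions of its descents in the folded system. A character $z$ of $D$ restricts to a character of $\Lambda^H$ which is trivial on the $\beta_o$. So we may apply Lemma~\ref{descent} to the folded system. We write $c_H(z)$ and $a_H(z)$ for its invariants.

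By part (iii) of that lemma only one term of Prop.~\ref{trace} survives. It is the one for which $K=K(\tau)$ is the union of the orbits $o$ with $z(\omega_o)\neq1$. Thus
$$\tr_z(\oM(P))=|F_\tau^H|\cdot c_H(z)^2/a_H(z).$$
Here $F_\tau=\Lambda_K/\bz K$, with $\Lambda_K$ the weight lattice of $K$. As $\bz K$ is a permutation lattice, $F_\tau^H=\Lambda_K^H/(\bz K)^H$. An orbit with adjacent nodes consists of the middle pairs of components of type $A_{2n}$. Its weight $\omega_o$ lies in the root lattice, so such an orbit is not contained in $K$. Hence $(\bz K)^H$ is spanned by the $\beta_o$ with $o\subseteq K$, and $|F_\tau^H|=a_H(z)$ by Lemma~\ref{descent}(i). By Lemma~\ref{descent}(ii) we conclude that
$$\tr_z(\oM(P))=c_H(z)^2=\Big(\sum_{u\in W^H}z(\delta_u)\Big)^2=\tr_z\big(\bz[W\times W](P)\big).$$

This holds for all $z$, so the traces of $\sigma$ agree in each degree $\chi\in D^H$. Now fix $\chi\in D$. By Lemma~\ref{basic}(i), $\oM_\chi$ is a direct summand of a permutation lattice for the stabilizer of $\chi$ in $\Gamma'$. By Conlon's theorem it is isomorphic over $\bz_p$ to $\bz[W\times W]_\chi$. Inducing from the stabilizers gives the proposition.
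\end{proof}

\noindent{\it Proof of Theorem \ref{A}:} By Theorem~\ref{general} and Prop.~\ref{lattice}, the motive $X=Y_E$ is locally isomorphic to $A_{W\times W}$.

Suppose first that $G$ is absolutely simple. Then $\Gamma'\subseteq\mathfrak S_3$, and some pair of simple reflections has trivial stabilizer in $\Gamma'$. Since $\delta$ vanishes on involutions, this pair generates a free orbit of degree zero. So $X\simeq A_{W\times W}$ by Lemma~\ref{genus}.

In general $G$ is a product of Weil restrictions $R_{l/k}G'$ of absolutely simple groups. Both motives are multiplicative for products, so we may assume that $G=R_{l/k}G'$. Let $S'$, $e'$ and $W'$ be the data of $G'$ over $l$. By the first case there are matrices $g$ and $h$, which are morphisms between $A_{S'}$ and $A_{W'\times W'}$, with
$$hg=\epsilon_1(e'),\qquad gh=1.$$
For $G$ we may take $S$ to be the product of the conjugates of $S'$ over the $k$-embeddings $l\to k_s$. Then $e$ is the tensor product of the conjugates of $e'$. Similarly $W\times W$ is the product of the conjugates of $W'\times W'$.

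The tensor products of the conjugates of $g$ and of $h$ are $\Gamma$-invariant, and their composites are $\epsilon_1(e)$ and $1$. It remains to check (\ref{div}) for them. Consider one entry, whose pair of indices has field of definition $k'$. The relevant Tits algebra over $k'$ is the tensor product, over the fields $l'$ occurring in $l\otimes_kk'$, of corestrictions of Tits algebras $A'$ of $G'_{l'}$ (\cite[\S5]{Ti}). The entry is the corresponding product of powers $n^{[l':k']}$, where $n$ is an entry of $g$ or $h$ divisible by $\ind(A')$. Since the index of the corestriction of $A'$ divides $\ind(A')^{[l':k']}$, condition (\ref{div}) holds. The theorem now follows from Theorem~\ref{general}(i).\hfill$\Box$

\begin{example}\rm
Let $G=PGL_1(A)$ with $A$ of degree $n$. If $z$ has order $d$, then $w_z$ is a product of $n/d$ cycles of length $d$. So the multiplicity of $A^{\otimes j}$, for $0\leq j<n$, is
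$$m_j=\frac1n\sum_{d\mid n}\big(d^{\,n/d}(n/d)!\big)^2\sum_{\zeta}\zeta^{j},$$
where $\zeta$ runs over the primitive $d$th roots of unity. For $n=3$ we get $18,9,9$. This agrees with the description of $X$ as the blow-up of $\bp(A)$ along the product of the Severi--Brauer varieties of $A$ and $A^{op}$. In types $E_6$ and $E_7$ we have $c(z)=108$ and $c(z)=9216$ respectively, for $z\neq1$.
\end{example}

The same computation covers compactifications of torsors and bitorsors.

\begin{cor}\label{bitorsor}
Let $G$ be split and adjoint, and let $m_\chi$ be the multiplicities of Theorem~\ref{B} for its wonderful compactification $Y$. Let $E$ and $E'$ be $G$-torsors, with Tits algebras $A_\chi$ and $A'_\chi$. Then
$$Y_{E\times E'}\simeq\prod_{\chi,\chi'\in D}(A_\chi\otimes A'_{\chi'})^{m_{\chi+\chi'}/|D|}.$$
If $E'$ is trivial, this is the sum of $|W|$ copies of the motive of $(G/B)_E$.
\end{cor}

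\begin{proof}
Apply Cor.~\ref{inner} with $\bZ=Z\times Z$. For $\lambda\in\Lambda$ let $\cl_\lambda$ be the equivariant line bundle on $Y$ with weight $(\lambda,-\lambda)$ at the base point of the closed orbit. Multiplication by $\cl_\lambda$ is an $R$-linear automorphism of $M$ of degree $(\lambda,-\lambda)$. So the rank of $\oM_{(\chi,\chi')}$ depends only on $\chi+\chi'$. The ranks with a given sum $\chi+\chi'$ add up to $m_{\chi+\chi'}$, which gives the formula.

If $E'$ is trivial, each $A_\chi$ occurs $|W|^2/|D|$ times. By Panin's theorem and (\ref{fixed}) for $K=\emptyset$, it occurs $|W|/|D|$ times in $(G/B)_E$.
\end{proof}

\subsection{The ordinary K-ring}

Let $G$ be adjoint of inner type. For $K\subseteq\Delta$, let $i_K:Y_K\to Y$ be the corresponding orbit closure in the split form, and let $\pi_K:Y_K\to\tG/\widetilde P_K^-$ be its fibration over the left partial flag variety. We regard $f_u^K$ as an equivariant class on $\tG/\widetilde P_K^-$, and put
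$$\gamma_u^K:=i_{K*}\pi_K^*f_u^K\qquad(u\in W^K).$$
These are the analogues of the generators in \cite[Theorem 3.3]{U1}.

\begin{cor}
The ring $K_0(X)$ embeds in $K_0(X_{k_s})$. Its image is the additive span of the classes
$$\ind(A_{\rho_u})\cdot[\cl_\lambda]\,\gamma_u^K\qquad(\lambda\in\Lambda,\ K\subseteq\Delta,\ u\in W^K).$$
\end{cor}

\begin{proof}
The map is injective because the motive of $X$ is separable. Each $x\in M_\chi$ gives a morphism $A_\chi\to X$, so $\ind(A_\chi)\,x$ descends to $X$. By Theorem~\ref{general}(i), such classes span $K_0(X)$.

By the filtration in the proof of Prop.~\ref{trace}, $M$ is spanned by the products $y[\cl_\lambda]\gamma_u^K$, where $y$ is a homogeneous element of the left factor $R(\tG)$. If $y$ has degree $\psi$, this product has degree $\psi+\rho_u$, and its image is $\dim(y)[\cl_\lambda]\gamma_u^K$. Now $\ind(A_\psi)$ divides $\dim(y)$, so $\ind(A_{\rho_u})$ divides $\ind(A_{\psi+\rho_u})\dim(y)$. Hence the products with $y=1$ suffice.
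\end{proof}

\begin{remark}\rm
Theorem 3.12 of \cite{U1} also identifies the subring of $K_0(Y)$ generated by $\mathrm{Pic}(Y)$ with $K_0(G/B)$. This does not hold as stated: for $PGL_2$ we have $Y=\bp^3$, and that subring has rank $4$. The point is that $W$-invariant combinations of the $[\cl_\lambda]$ are in general not scalars from $R(\tG\times\tG)$. We have not used that theorem.
\end{remark}

\noindent{\bf Concluding Remarks:}
\begin{enumerate}
\item The algebras in Theorems \ref{A} and \ref{B} are explicit, but the isomorphisms are not, since they rest on Lemma~\ref{genus}. We do not obtain an explicit basis of $M$ over $R$, nor a decomposition of the derived category of $X$.
\item For groups of outer type we have treated only the wonderful compactification. An extension to all regular compactifications of all reductive groups would include arbitrary tori. It would then imply that $K_0$ of every smooth projective toric variety is a permutation module for the automorphism group of its fan, a question going back to \cite{MP} which we do not settle.
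\end{enumerate}

\end{document}
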